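\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}

\title{A pointwise approach to the paracontrolled integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gubinelli, Imkeller, and Perkowski which constructs the rough path integral from Schauder expansions. The time derivative of the approximate L\'evy area at $t$ only involves the Schauder coefficients located at $t$. We may therefore freeze the derivative of a paracontrolled path at $t$, after which the estimate that gives Young's integral also controls the commutator. The proof is self-contained, and it yields the rate of convergence without loss in the exponent.
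\end{abstract}

\tableofcontents

\section{Introduction}

Lyons' theory of rough paths~\cite{Lyons1998} makes it possible to integrate against a path of H\"older regularity $\alpha>1/3$ once its L\'evy area is known. Gubinelli, Imkeller, and Perkowski~\cite{GIP} obtained this integral from the expansion of continuous functions in the Schauder basis. Write $S_N v$ for the partial sums of that expansion, which are the dyadic piecewise linear interpolations of $v$. Their main result, Theorem~4.10 of~\cite{GIP}, concerns integrands $f$ that are \emph{paracontrolled} by $v\in\C^\alpha$. This means that $f$ differs from a paraproduct $\pi_<(f^v,v)$, with $f^v\in\C^\beta$, by an element of $\C^{\alpha+\beta}$. If $2\alpha+\beta>1$ and if the L\'evy areas $L(S_Nv,S_Nv)$ converge in a suitable sense, then the integrals $\int_0^\cdot S_Nf\,\dd S_Nv$ converge, and their limit is again paracontrolled by $v$. The difficult step is a commutator estimate, which compares $L(\pi_<(f^v,v),v)$ with $\int_0^\cdot f^v\,\dd L(v,v)$.

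The purpose of this note is to show that this difficulty disappears if the comparison is made before integrating in time. We have
\[
   L(S_Nh,S_Nv)=\sum_{p=1}^N\int_0^\cdot\lambda_p(h,v)(t)\,\dd t
\]
for explicit densities $\lambda_p$. These are bilinear, and they are local: $\lambda_p(h,v)(t)$ only depends on the coefficients of those Schauder functions whose support contains $t$. Let $\|h\|_{\sigma,t}$ be the $\C^\sigma$ norm computed from these coefficients alone. For $\sigma<1$ the triangle inequality gives
\[
   |\lambda_p(h,v)(t)|\lesssim 2^{p(1-\sigma-\alpha)}\|h\|_{\sigma,t}\|v\|_\alpha ,
\]
which is summable under Young's condition $\sigma+\alpha>1$. Now we are free to choose a different $h$ for every $t$. If $f$ is paracontrolled, then $h=f-f^v(t)v$ has regularity $\sigma=\alpha+\beta$ at the point $t$, and therefore
\[
   |\lambda_p(f,v)(t)-f^v(t)\lambda_p(v,v)(t)|=|\lambda_p(f-f^v(t)v,v)(t)|\lesssim 2^{-p(2\alpha+\beta-1)}.
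\]
This line replaces the commutator estimate. It shows that the commutator converges in Lipschitz norm, and nothing more is needed because $2\alpha\le1$ outside of the Young regime.

Section~\ref{s:prelim} contains the definitions and introduces the local norms. In Section~\ref{s:young} we prove one pointwise estimate for the paraproduct and one for the densities, and we deduce Young's theorem from them. In Section~\ref{s:rough} the same two estimates give the main result, Theorem~\ref{t:main}.

\paragraph{Relevant literature}

The statement, the spaces, and the plan of splitting the integral into a paraproduct and an area, with a Young integral against $L(v,v)$ as the only critical term, are all due to~\cite{GIP}; see Imkeller and Perkowski~\cite{IP} for a later account. Numbered references to~\cite{GIP} are to the arXiv version of October 2014. The proof given there computes the Schauder coefficients of iterated integrals of Schauder functions, and deduces bounds for the blocks of integrals and of products of blocks (Lemmas~3.8 and~3.9, Corollaries~3.10 and~3.11). Each block of the commutator is then expanded as a sum over four generations, in which cancellations have to be identified (Proposition~4.7). We need none of these steps, and every series that we estimate is a geometric series in one index.

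A second route leads through Gubinelli's controlled paths~\cite{Gubinelli2004} and the sewing lemma~\cite{Gubinelli2004,FP}. Perkowski and Pr\"omel~\cite{PP} and Das, Kwossek, and Pr\"omel~\cite{DKP} show that uncompensated Riemann sums converge to the rough integral, and the latter work includes trapezoidal sums; see Liu, Selk, and Tindel~\cite{LST} for Gaussian integrators. The results of~\cite{PP,DKP} allow for general partitions and for $p$--variation norms, which we do not consider. To reach Theorem~\ref{t:main} along these lines, one constructs the rough integral, proves its stability, and bounds the interpolations uniformly as rough paths and as controlled paths. One also has to translate hypotheses and conclusion between coefficients and increments, which requires a further argument at $\alpha=1/2$, where $\C^{2\alpha}$ is not a H\"older space. The proof below uses neither sewing nor two-parameter objects, and it requires no such translation.

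Our tools have well known relatives. Comparing $f$ with $f^v(t)v$ near $t$ is the basic idea of~\cite{Gubinelli2004}, and reading pointwise regularity from the wavelet coefficients near a point is classical, see Jaffard~\cite{Jaffard}. Lemma~\ref{l:para} is the Schauder analog of an estimate for the Littlewood-Paley blocks of Bony's paraproduct~\cite{Bony}, which is used in Section~2 of~\cite{GIP15} to prove the commutator lemma for distributions. Its proof follows Appendix~A of~\cite{GIP}, and Example~4.4 of~\cite{GIP} is a version for increments. Young's integral~\cite{Young} was constructed from Schauder functions in~\cite{Roynette,CKR}. What we add is the observation that the locality of $\lambda_p$ turns the commutator bound into a special case of the Young bound.

\paragraph{Notation and conventions.}

Constants hidden in $\lesssim$ depend only on regularity exponents and dimensions. Functions are defined on $[0,1]$ and take values in finite dimensional normed spaces. A product $hw$ stands for a fixed bilinear map: the evaluation if $h$ takes values in a space of linear maps, and the tensor product if both factors take values in $\R^d$. An element $a$ of $\L(\R^d,\L(\R^d,\R^e))$ acts on tensors by $a(x\otimes y):=(ax)y$. A prime denotes the time derivative. Derivatives are only evaluated at non-dyadic times, and the supremum norm $\|\cdot\|_\infty$ is taken over such times.

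\section{Preliminaries}\label{s:prelim}

\subsection{Schauder expansions}

For $p\ge0$ and $1\le m\le2^p$, consider the interval $J_{pm}:=[(m-1)2^{-p},m2^{-p}]$ of generation $p$, and denote its midpoint by $c_{pm}$. The associated \emph{Schauder function} and the associated coefficient of a continuous function $h$ are
\[
   \varphi_{pm}(t):=2^p\operatorname{dist}(t,\R\setminus J_{pm}),\qquad
   h_{pm}:=2h(c_{pm})-h((m-1)2^{-p})-h(m2^{-p}).
\]
There are two further indices, for which $J_{-10}:=J_{00}:=[0,1]$ and
\[
   \varphi_{-10}(t):=1,\quad h_{-10}:=h(0),\qquad \varphi_{00}(t):=t,\quad h_{00}:=h(1)-h(0).
\]
We set
\[
   \Delta_ph:=\sum_m h_{pm}\varphi_{pm},\qquad S_ph:=\sum_{q\le p}\Delta_qh,\qquad M_ph:=\tfrac12(S_{p-1}h+S_ph).
\]
For $p\ge0$, the function $S_ph$ interpolates $h$ linearly between the multiples of $2^{-p-1}$. So $S_ph$ converges uniformly to $h$, its coefficients agree with those of $h$ up to generation $p$ and vanish afterwards, and $\Delta_ph$, $S_ph$, $M_ph$ are affine on all intervals of generation $q>p$.

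\begin{defn}
   For $\sigma>0$, the space $\C^\sigma$ consists of the continuous functions $h$ for which $\|h\|_\sigma:=\sup_{p,m}2^{p\sigma}|h_{pm}|$ is finite.
\end{defn}

For $\sigma<1$ this is the usual H\"older space, by Ciesielski's theorem~\cite{Ciesielski}. Clearly $|h_{pm}|\le4\|h\|_\infty$, and $\|h\|_\infty\lesssim\|h\|_\sigma\lesssim\|h\|_\tau$ whenever $0<\sigma\le\tau$. If $u$ is Lipschitz continuous and $n\ge1$, then $u_{qn}$ is the integral of $u'$ over the left half of $J_{qn}$ minus the integral over the right half. Hence
\begin{equation}\label{e:coeff}
   |u_{qn}|\le2^{-q}\|u'\|_\infty,\qquad\text{and}\qquad |u_{qn}|\le2^{-2q}\sup_{J_{qn}}|u''|\quad\text{if $u$ is a polynomial on $J_{qn}$.}
\end{equation}
The first bound also holds for $u_{00}$, so that $\|\int_0^\cdot\rho\,\dd t\|_1\le\|\rho\|_\infty$. Here and below, $\|\cdot\|_1$ is the norm of $\C^1$.

\subsection{Local norms}

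\begin{defn}
   For $\sigma>0$ and $t\in[0,1]$ we set
   \[
      \|h\|_{\sigma,t}:=\sup\{2^{p\sigma}|h_{pm}|:\ t\in J_{pm}\},\qquad\text{so that}\qquad\|h\|_\sigma=\sup_t\|h\|_{\sigma,t}.
   \]
\end{defn}

A non-dyadic $t$ lies in at most two of the $J_{pm}$ for each $p$, and we have $|\varphi_{pm}|\le1$ and $|\varphi_{pm}'|\le2^p$. Thus, for $p\ge0$,
\begin{equation}\label{e:block}
   |\Delta_ph(t)|+2^{-p}|(\Delta_ph)'(t)|\lesssim2^{-p\sigma}\|h\|_{\sigma,t}.
\end{equation}
Let $T_p$ be either $S_{p-1}$ or $M_p$. Summing the first bound over the generations $q\ge p$ and the second one over $q\le p$, we get
\begin{equation}\label{e:sum}
   |h(t)-T_ph(t)|+2^{-p}|(T_ph)'(t)|\lesssim2^{-p\sigma}\|h\|_{\sigma,t},\qquad\sigma\in(0,1).
\end{equation}

\section{Pointwise estimates and Young integration}\label{s:young}

This section contains the two estimates on which everything else is based.

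\subsection{Paraproducts at a point}

We will work with the paraproduct of~\cite{GIP} and with its midpoint version,
\[
   \pi_<(g,w):=\sum_{p\ge0}S_{p-1}g\,\Delta_pw,\qquad\bar\pi(g,w):=\sum_{p\ge0}M_pg\,\Delta_pw .
\]
At the point $t$, both of them look like $g(t)w$.

\begin{lem}\label{l:para}
   Let $\beta\in(0,1)$, $\gamma\in(0,1]$, $g\in\C^\beta$, $w\in\C^\gamma$, and $\pi\in\{\pi_<,\bar\pi\}$. Then
   \begin{equation}\label{e:para local}
      \sup_{t}\|\pi(g,w)-g(t)w\|_{\beta+\gamma,t}\lesssim\|g\|_\beta\|w\|_\gamma .
   \end{equation}
   In particular,
   \begin{equation}\label{e:para global}
      \|\pi(g,w)\|_\gamma+\|\bar\pi(g,w)-\pi_<(g,w)\|_{\beta+\gamma}\lesssim\|g\|_\beta\|w\|_\gamma,
   \end{equation}
   and $\pi(g,S_Nw)$ converges to $\pi(g,w)$ in $\C^{\gamma-\varepsilon}$ for all $\varepsilon\in(0,\gamma)$.
\end{lem}

\begin{proof}
   Assume $\|g\|_\beta=\|w\|_\gamma=1$, and write $\pi(g,w)=\sum_pu_p$ with $u_p=T_pg\,\Delta_pw$. Since $\|u_p\|_\infty\lesssim2^{-p\gamma}$, the series converges uniformly, and the coefficients of generation $q\le0$ in~\eqref{e:para local} are bounded. Let now $q\ge1$ and $t\in J_{qn}$, and write $c=c_{qn}$.

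   If $p>q$, then $u_p$ vanishes at $c$ and at the endpoints of $J_{qn}$, so $(u_p)_{qn}=0$. If $p=q$, it still vanishes at the endpoints, so $(u_q)_{qn}=T_qg(c)w_{qn}$. If $p<q$, then both factors of $u_p$ are affine on $J_{qn}$, and there $|u_p''|=2|(T_pg)'(\Delta_pw)'|\lesssim2^{p(2-\beta-\gamma)}$. By~\eqref{e:coeff},
   \[
      |\pi(g,w)_{qn}-g(t)w_{qn}|\lesssim|T_qg(c)-g(t)|\,2^{-q\gamma}+2^{-2q}\sum_{p<q}2^{p(2-\beta-\gamma)}\lesssim2^{-q(\beta+\gamma)}.
   \]
   In the last step we used $\beta+\gamma<2$, and that by~\eqref{e:sum}
   \[
      |T_qg(c)-g(t)|\le2^{-q}\|(T_qg)'\|_\infty+\|T_qg-g\|_\infty\lesssim2^{-q\beta}.
   \]
   This proves~\eqref{e:para local}, and~\eqref{e:para global} follows from the triangle inequality. For the convergence, apply~\eqref{e:para global} to $w-S_Nw$, which satisfies $\|w-S_Nw\|_{\gamma-\varepsilon}\le2^{-N\varepsilon}$.
\end{proof}

\subsection{The density of the L\'evy area and Young's integral}

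For $p\ge0$ we define
\[
   \lambda_p(h,w):=\Delta_ph\,(M_pw)'-(M_ph)'\,\Delta_pw .
\]
If $p\ge1$, then $\Delta_ph\,(\Delta_pw)'=(\Delta_ph)'\Delta_pw$, because on $J_{pm}$ both sides equal $h_{pm}w_{pm}\varphi_{pm}\varphi_{pm}'$. So in that case $M_p$ can be replaced by $S_{p-1}$, and the \emph{L\'evy area} of~\cite{GIP} is
\begin{equation}\label{e:area}
   L(S_Nh,S_Nw):=\sum_{p=1}^N\int_0^\cdot\big(\Delta_ph\,\dd S_{p-1}w-\dd(S_{p-1}h)\,\Delta_pw\big)=\sum_{p=1}^N\int_0^\cdot\lambda_p(h,w)\,\dd t .
\end{equation}
From $S_p=M_p+\frac12\Delta_p$ and $S_{p-1}=M_p-\frac12\Delta_p$ we obtain
\[
   S_ph\,(S_pw)'-S_{p-1}h\,(S_{p-1}w)'=M_ph\,(\Delta_pw)'+\Delta_ph\,(M_pw)'=(M_ph\,\Delta_pw)'+\lambda_p(h,w).
\]
We sum over $0\le p\le N$ and integrate. Since $(S_{-1}w)'=0$ and $\Delta_pw(0)=0$, the result is
\begin{equation}\label{e:decomposition}
   \int_0^\cdot S_Nh\,\dd S_Nw=\bar\pi(h,S_Nw)+\sum_{p=0}^N\int_0^\cdot\lambda_p(h,w)\,\dd t .
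\end{equation}

\begin{lem}\label{l:density}
   Let $\sigma,\gamma\in(0,1)$ and let $h,w$ be continuous. For all $p\ge0$ and all non-dyadic $t$,
   \[
      |\lambda_p(h,w)(t)|+2^{-p}|\lambda_p(h,w)'(t)|\lesssim2^{p(1-\sigma-\gamma)}\|h\|_{\sigma,t}\|w\|_\gamma .
   \]
\end{lem}

\begin{proof}
   Insert~\eqref{e:block} and~\eqref{e:sum} into the definition of $\lambda_p(h,w)$ and into its derivative, which is $(\Delta_ph)'(M_pw)'-(M_ph)'(\Delta_pw)'$.
\end{proof}

\begin{cor}[Young's integral]\label{c:young}
   Let $\sigma,\gamma\in(0,1)$ with $\sigma+\gamma>1$, and let $h\in\C^\sigma$, $w\in\C^\gamma$. Then $I(h,\dd w):=\lim_N\int_0^\cdot S_Nh\,\dd S_Nw$ exists in $\C^{\gamma-\varepsilon}$ for all $\varepsilon\in(0,\gamma)$, and
   \[
      \|I(h,\dd w)\|_\gamma+\|I(h,\dd w)-\pi_<(h,w)\|_{\sigma+\gamma}\lesssim\|h\|_\sigma\|w\|_\gamma .
   \]
   If $w$ is Lipschitz continuous, then $I(h,\dd w)=\int_0^\cdot hw'\,\dd t$.
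\end{cor}

\begin{proof}
   Assume $\|h\|_\sigma=\|w\|_\gamma=1$. By Lemma~\ref{l:density} the series $\sum_p\lambda_p(h,w)$ converges uniformly, so the sum in~\eqref{e:decomposition} converges in $\C^1$ to a function $u$ with $u(0)=0$. We use the first bound of~\eqref{e:coeff} for $p\ge q$ and the second one for $p<q$, and get for all $q\ge0$
   \[
      |u_{qn}|\lesssim2^{-q}\sum_{p\ge q}2^{p(1-\sigma-\gamma)}+2^{-2q}\sum_{p<q}2^{p(2-\sigma-\gamma)}\lesssim2^{-q(\sigma+\gamma)} .
   \]
   The term $\bar\pi(h,S_Nw)$ is covered by Lemma~\ref{l:para}. If $w$ is Lipschitz continuous, then the difference quotients $(S_Nw)'$ are bounded and converge to $w'$ almost everywhere, so the last claim follows by dominated convergence.
\end{proof}

\section{Paracontrolled paths and their integral}\label{s:rough}

So far, Lemma~\ref{l:density} was applied with the same function $h$ at all times. To go beyond Young's condition, we let $h$ depend on $t$.

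\subsection{Freezing the derivative}

\begin{defn}[\cite{GIP}]
   Let $0<\beta\le\alpha<1$ and $v\in\C^\alpha(\R^d)$. A function $f\in\C^\alpha(E)$ is \emph{paracontrolled} by $v$ with \emph{derivative} $f^v\in\C^\beta(\L(\R^d,E))$ if $f^\sharp:=f-\pi_<(f^v,v)$ belongs to $\C^{\alpha+\beta}$. We then write $f\in\D^\beta_v(E)$ and
   \[
      \|f\|_{v,\beta}:=\|f^v\|_\beta+\|f^\sharp\|_{\alpha+\beta}.
   \]
\end{defn}

From now on $f\in\D^\beta_v(\L(\R^d,\R^e))$, and we abbreviate $K:=\|f\|_{v,\beta}(1+\|v\|_\alpha)$. Applying Lemma~\ref{l:para} to $f-f^\sharp=\pi_<(f^v,v)$ gives
\begin{equation}\label{e:frozen}
   \|f\|_\alpha+\sup_t\|f-f^v(t)v\|_{\alpha+\beta,t}\lesssim K.
\end{equation}
Recalling that generation $0$ does not appear in~\eqref{e:area}, we set
\[
   \rho_0:=\lambda_0(f,v),\qquad\rho_p:=\lambda_p(f,v)-f^v\lambda_p(v,v),\quad p\ge1 .
\]

\begin{prop}\label{p:commutator}
   If $\alpha+\beta<1$, then $\|\rho_p\|_\infty\lesssim2^{-p(2\alpha+\beta-1)}K\|v\|_\alpha$ for all $p\ge0$.
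\end{prop}

\begin{proof}
   For every constant $a$ we have $a\lambda_p(v,v)=\lambda_p(av,v)$. So if $p\ge1$ and $t$ is fixed, then
   \[
      \rho_p(t)=\lambda_p\big(f-f^v(t)v,\,v\big)(t),
   \]
   and the claim follows from~\eqref{e:frozen} and Lemma~\ref{l:density} with $\sigma=\alpha+\beta$ and $\gamma=\alpha$. For $p=0$ we take $h=f$ and $\sigma=\gamma=\alpha$ instead.
\end{proof}

\subsection{Construction of the integral}

\begin{thm}[\cite{GIP}, Theorem 4.10]\label{t:main}
   Let $\alpha\in(1/3,1)$ and $\beta\in(0,\alpha]$ satisfy $2\alpha+\beta>1$. Let $v\in\C^\alpha(\R^d)$ be such that the areas $L_N:=L(S_Nv,S_Nv)$ are bounded in $\C^{2\alpha}$ and converge uniformly to a limit $L(v,v)$. Then for every $f\in\D^\beta_v(\L(\R^d,\R^e))$ the limit
   \[
      I(f,\dd v):=\lim_{N\to\infty}\int_0^\cdot S_Nf\,\dd S_Nv
   \]
   exists in $\C^{\alpha-\varepsilon}$ for all $\varepsilon\in(0,\alpha)$. It belongs to $\D^\alpha_v$, its derivative is $f$, and
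   \begin{align*}
      \|I(f,\dd v)\|_\alpha&\lesssim\|f\|_{v,\beta}\big(\|v\|_\alpha+\|v\|_\alpha^2+\|L(v,v)\|_{2\alpha}\big),\\
      \|I(f,\dd v)\|_{v,\alpha}&\lesssim\|f\|_{v,\beta}\big(1+\|v\|_\alpha^2+\|L(v,v)\|_{2\alpha}\big).
   \end{align*}
\end{thm}

\begin{proof}
   Write $L=L(v,v)$. The coefficients of $L_N$ converge to those of $L$, so $L\in\C^{2\alpha}$. We know that $\|f\|_\alpha\lesssim K$ and therefore $\|\pi_<(f,v)\|_\alpha\lesssim K\|v\|_\alpha$. Hence it suffices to prove the convergence and the bound
   \begin{equation}\label{e:goal}
      \|I(f,\dd v)-\pi_<(f,v)\|_{2\alpha}\lesssim K\|v\|_\alpha+\|f^v\|_\beta\|L\|_{2\alpha}.
   \end{equation}
   For $\alpha>1/2$ both are contained in Corollary~\ref{c:young}, so let $\alpha\le1/2$. We may assume $\alpha+\beta<1$. Indeed, otherwise $\alpha=\beta=1/2$, and we can replace $\beta$ by $1/4$ because $\|f\|_{v,1/4}\lesssim\|f\|_{v,1/2}$. By~\eqref{e:area}, \eqref{e:decomposition}, and the definition of $\rho_p$,
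   \begin{equation}\label{e:three terms}
      \int_0^\cdot S_Nf\,\dd S_Nv=\bar\pi(f,S_Nv)+\sum_{p=0}^N\int_0^\cdot\rho_p\,\dd t+\int_0^\cdot f^v\,\dd L_N .
   \end{equation}

   By Lemma~\ref{l:para}, the first term converges in $\C^{\alpha-\varepsilon}$ to $\bar\pi(f,v)$, and $\|\bar\pi(f,v)-\pi_<(f,v)\|_{2\alpha}\lesssim K\|v\|_\alpha$.

   By Proposition~\ref{p:commutator} we have $\sum_p\|\rho_p\|_\infty\lesssim K\|v\|_\alpha$. So the second term converges in $\C^1\subseteq\C^{2\alpha}$, and the norm of its limit is $\lesssim K\|v\|_\alpha$.

   For the third term, fix $\gamma\in(1-\beta,2\alpha)$ and note that $\alpha<\gamma<1$. Interpolating coefficient by coefficient, with $\kappa=\gamma/(2\alpha)$, we get
   \[
      \|L_N-L\|_\gamma\le(4\|L_N-L\|_\infty)^{1-\kappa}\|L_N-L\|_{2\alpha}^{\kappa}\longrightarrow0 .
   \]
   Since $L_N$ is Lipschitz continuous, Corollary~\ref{c:young} shows that the third term equals $I(f^v,\dd L_N)$ and converges in $\C^\gamma$ to $I(f^v,\dd L)$. Finally $2\alpha\le1<\beta+\gamma$, so Lemma~\ref{l:para} and Corollary~\ref{c:young} yield
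   \[
      \|I(f^v,\dd L)\|_{2\alpha}\lesssim\|\pi_<(f^v,L)\|_{2\alpha}+\|I(f^v,\dd L)-\pi_<(f^v,L)\|_{\beta+\gamma}\lesssim\|f^v\|_\beta\|L\|_{2\alpha}.
   \]
   The three bounds add up to~\eqref{e:goal}.
\end{proof}

\begin{rmk}
   We did not need the assumption $\alpha+\beta\neq1$ of~\cite{GIP}. The arXiv version states the theorem for $f\in\D^\alpha_v$, which is contained in $\D^\beta_v$, and it prints the condition $2\alpha+\beta>1$ as $2\alpha+\beta>0$. The latter is a misprint: the proof there uses $2\alpha+\beta>1$, and the estimates fail otherwise. To see this, let $d=e=1$, so that $L_N=0$, and consider the classical example
   \[
      v(t)=\sum_{k\ge1}2^{-k\alpha}\sin(2^k\pi t),\qquad f_n(t)=\sum_{k=1}^n2^{-k(1-\alpha)}\cos(2^k\pi t),\qquad f_n^v=0.
   \]
   The sequence $(f_n)$ is bounded in $\C^{1-\alpha}$, and thus in $\D^\beta_v$ if $2\alpha+\beta\le1$, while $\int_0^1f_n\,\dd v=n\pi/2$.
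\end{rmk}

The identity~\eqref{e:three terms} also gives the speed of convergence. Corollary~4.12 of~\cite{GIP} has an arbitrarily small loss in the exponent. The following bound without loss is announced in Remark~4.13 there, but its proof is omitted on account of its length.

\begin{cor}
   In the setting of Theorem~\ref{t:main}, let $\alpha\le1/2$, $\alpha+\beta<1$, and $\gamma\in(1-\beta,2\alpha)$. Then
   \[
      \Big\|I(f,\dd v)-\int_0^\cdot S_Nf\,\dd S_Nv\Big\|_\infty\lesssim2^{-N(2\alpha+\beta-1)}\|f\|_{v,\beta}\big(\|v\|_\alpha+\|v\|_\alpha^2\big)+\|f^v\|_\beta\|L_N-L(v,v)\|_\gamma .
   \]
\end{cor}

\begin{proof}
   By~\eqref{e:three terms}, the difference equals
   \[
      \sum_{p>N}\Big(M_pf\,\Delta_pv+\int_0^\cdot\rho_p\,\dd t\Big)+I\big(f^v,\dd(L(v,v)-L_N)\big).
   \]
   We have $\|M_pf\,\Delta_pv\|_\infty\lesssim2^{-p\alpha}K\|v\|_\alpha$ and $\alpha>2\alpha+\beta-1$. The other terms are bounded by Proposition~\ref{p:commutator} and Corollary~\ref{c:young}.
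\end{proof}

\begin{thebibliography}{CKR93}

\bibitem[Bon81]{Bony}
J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 209--246.

\bibitem[Cie60]{Ciesielski}
Z. Ciesielski, \emph{On the isomorphisms of the spaces $H_\alpha$ and $m$}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{8} (1960), 217--222.

\bibitem[CKR93]{CKR}
Z. Ciesielski, G. Kerkyacharian, and B. Roynette, \emph{Quelques espaces fonctionnels associ\'es \`a des processus gaussiens}, Studia Math. \textbf{107} (1993), 171--204.

\bibitem[DKP25]{DKP}
P. Das, A. P. Kwossek, and D. J. Pr\"omel, \emph{A rough path approach to pathwise stochastic integration \`a la F\"ollmer}, arXiv:2507.17363 (2025).

\bibitem[FdLP06]{FP}
D. Feyel and A. de La Pradelle, \emph{Curvilinear integrals along enriched paths}, Electron. J. Probab. \textbf{11} (2006), 860--892.

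\bibitem[GIP15]{GIP15}
M. Gubinelli, P. Imkeller, and N. Perkowski, \emph{Paracontrolled distributions and singular PDEs}, Forum Math. Pi \textbf{3} (2015), e6.

\bibitem[GIP16]{GIP}
M. Gubinelli, P. Imkeller, and N. Perkowski, \emph{A Fourier approach to pathwise stochastic integration}, arXiv:1410.4006 (2014). Published as \emph{A Fourier analytic approach to pathwise stochastic integration}, Electron. J. Probab. \textbf{21} (2016), no.~2, 1--37.

\bibitem[Gub04]{Gubinelli2004}
M. Gubinelli, \emph{Controlling rough paths}, J. Funct. Anal. \textbf{216} (2004), 86--140.

\bibitem[IP23]{IP}
P. Imkeller and N. Perkowski, \emph{A Fourier analysis based new look at integration}, Ann. Math. Sil. \textbf{37} (2023), no.~2, 149--168.

\bibitem[Jaf91]{Jaffard}
S. Jaffard, \emph{Pointwise smoothness, two-microlocalization and wavelet coefficients}, Publ. Mat. \textbf{35} (1991), 155--168.

\bibitem[LST20]{LST}
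Y. Liu, Z. Selk, and S. Tindel, \emph{Convergence of trapezoid rule to rough integrals}, arXiv:2005.06500 (2020).

\bibitem[Lyo98]{Lyons1998}
T. J. Lyons, \emph{Differential equations driven by rough signals}, Rev. Mat. Iberoamericana \textbf{14} (1998), 215--310.

\bibitem[PP16]{PP}
N. Perkowski and D. J. Pr\"omel, \emph{Pathwise stochastic integrals for model free finance}, Bernoulli \textbf{22} (2016), 2486--2520.

\bibitem[Roy93]{Roynette}
B. Roynette, \emph{Mouvement brownien et espaces de Besov}, Stochastics Stochastics Rep. \textbf{43} (1993), 221--260.

\bibitem[You36]{Young}
L. C. Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. \textbf{67} (1936), 251--282.

\end{thebibliography}

\end{document}
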